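\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\inter}{\operatorname{int}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Monohedral tilings of balls]
{Monohedral tilings of balls in dimension at least three.\\ The centre inside one tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 3$ we tile the $d$-dimensional ball by finitely many congruent
tiles, whose interiors are open topological balls, so that the centre is an
interior point of one tile. We also tile it by $2d(d+1)$ congruent semialgebraic
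tiles with connected interiors, half of which miss the centre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}
Let $D$ be the closed unit ball of $\R^d$. By a \emph{tile} we mean a non-empty
compact set that is the closure of its interior. A \emph{monohedral tiling} of $D$
is a finite family of congruent tiles with pairwise disjoint interiors and union
$D$. In the obvious examples the tiles are cones, so all of them contain the
centre. Stein asked whether the centre of the disc can be an interior point of a
tile \cite[Problem C6]{CFG}. Kurusa, L\'angi and V\'igh asked a weaker question in
higher dimensions: is there a monohedral tiling of $D$ in which some tile misses
the centre? See \cite[Question 4]{KLV}. The closest earlier work is the following.

\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\diamond$}
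\item A well-known tiling of the disc has twelve congruent tiles, six of which miss
the centre. Haddley and Worsley found infinite families of tilings in which some
tiles miss the centre \cite{HW}.

\item Stein's question has a negative answer for tilings of the disc by two or
three topological discs \cite{KLV}.

\item For $d=3,4$ and $d\ge 6$ the ball can be partitioned into finitely many, and
at least two, congruent sets \cite{KL,KS}. These sets are obtained with the axiom
of choice and are not tiles.
\end{itemize}

For tiles as defined above, we answer both questions affirmatively in all
dimensions $d\ge3$.

\begin{maintheorem}
Let $d\ge 3$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item\label{it:wild} There is a monohedral tiling of $D$, with more than one tile,
such that the interior of each tile is homeomorphic to $\R^d$ and the centre is an
interior point of one tile. In particular, no other tile contains the centre.

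\item\label{it:tame} There is a monohedral tiling of $D$ by $2d(d+1)$ semialgebraic
tiles with connected interiors, exactly half of which contain the centre.
\end{enumerate}
\end{maintheorem}

\subsection{Plan of the proof and of the paper}
The auxiliary facts are gathered in \S\ref{sec:prelim}.

Part \ref{it:wild} is proved in \S\ref{sec:wild}. We fix generic isometries
$g_1,\dots,g_m$, all but the last one fixing the centre. We start from a small ball
that $g_m$ places at the centre, and we enlarge it by thin tubes. Each tube forces
finitely many further pieces, which are joined to the rest by later tubes.

Several ideas here come from earlier work. Generic isometries and their tree-like
orbit graphs were used to decompose balls in \cite{KL}. Inductive constructions of
congruent open sets with dense union go back to Dougherty and Foreman \cite{DF}.
Our use of increasingly sparse layers follows Marks and Unger \cite{MU}; see also
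\cite{CMU}. The tubes imitate the lakes of Wada. The new task is to keep every forced
piece accessible, so that the topology of the interior stays under control.

Part \ref{it:tame} is proved in \S\ref{sec:tame}, and is modelled on the twelve-piece
tiling of the disc. To a point $x$ we attach a permutation of the points of the
root lattice $A_d$ that lie in a large ball around $x$. This permutation moves each
lattice point by a root, and the root by which it moves the origin decides which
pair of tiles contains $x$.

\subsection{Scope and open questions}
In \cite{KLV} the planar tiles are closed topological discs. We do not prove that
our tiles are \emph{closed} topological balls, and under that stronger requirement
the two questions are not settled here. In \ref{it:wild} we control the interior of
the tile but not its boundary, which may have positive measure. In \ref{it:tame}
the boundary is piecewise smooth, but the interior is only shown to be connected.
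The proof of \ref{it:wild} needs $d\ge3$ and gives no information on the disc.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$. A \emph{cell} is a set homeomorphic to the closed $d$-ball.

\subsection{Standard facts}\label{subsec:facts}
A semialgebraic set has finitely many components, and its boundary has dimension
less than $d$. A semialgebraic set of dimension less than $d$ is a smooth
hypersurface outside a semialgebraic subset of dimension at most $d-2$. A compact
semialgebraic set has a semialgebraic triangulation compatible with any finite
family of semialgebraic subsets. See \cite{BCR}.

If two cells meet exactly in a $(d-1)$-disc that is locally flat in both boundaries,
then their union is a cell. This follows from the generalized Schoenflies theorem
\cite{Br1}. An increasing union of open subsets of $\R^d$, each homeomorphic to
$\R^d$, is homeomorphic to $\R^d$ \cite{Br2}.

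\subsection{Arcs and tubes}

\begin{lemma}\label{lem:tube}
Let $H\subset\R^d$ be compact and semialgebraic of dimension less than $d$, and let
$S$ be a finite set of non-trivial orientation-preserving isometries. An arbitrarily
small displacement of the vertices turns any polygonal path into an embedded arc
$\alpha$ with the following properties. For all small $\delta>0$, let $N$ be the
closed $\delta$-neighbourhood and $N^+$ the open $2\delta$-neighbourhood of $\alpha$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{it:sep} $N^+\cap\gamma N^+=\emptyset$ for all $\gamma\in S$.
\item\label{it:cells} $H$ cuts $N$ into semialgebraic cells $Z_0,\dots,Z_s$.
Consecutive cells meet in a smooth disc contained in $H$, and the other pairs are
disjoint. The components of $N^+\setminus H$ can be listed as $Z_0^+,\dots,Z_s^+$,
with $Z_t\setminus H\subset Z_t^+$.
\item\label{it:push} Some homeomorphism $\R^d\setminus\alpha\to\R^d\setminus N$ is the
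identity outside $N^+$ and maps each $Z_t^+\setminus\alpha$ onto $Z_t^+\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be the points of the path at two different parameter values. The pair
$(x,y)$ depends submersively on the vertices. As $2<d$, Sard's theorem shows that for
almost all vertices we never have $y=\gamma x$ with $\gamma\in S\cup\{1\}$.
The fixed sets of the elements of $S$ and the singular set of $H$ have codimension at
least $2$. So almost every path avoids them, has no vertex on $H$, and is transverse
to $H$. Thus $\alpha$ is embedded and $\alpha\cap\gamma\alpha=\emptyset$ for
$\gamma\in S$, which gives \ref{it:sep}.

Near each of the finitely many points of $\alpha\cap H$, choose orthonormal
coordinates $(\tau,w)\in\R\times\R^{d-1}$ in which $\alpha=\{w=0\}$. Then
$H=\{\tau=f(w)\}$ with $f$ smooth, and $N=\{|w|\le\delta\}$. This gives \ref{it:cells}.
For \ref{it:push}, push the points of $N^+$ away from $\alpha$, keeping $\tau-f(w)$
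constant near the crossings.
\end{proof}

\subsection{Hulls in a forest}
A set $W$ of vertices of a forest is \emph{saturated} if it contains every path of
length at most $8$ whose ends lie in $W$. The \emph{hull} of a set of vertices is the
least saturated set containing it.

\begin{lemma}\label{lem:hull}
Let $X=X_1\cup\dots\cup X_n$, where distinct vertices of $X_j$ are at distance at least
$2^{j+5}$. Then every component $F$ of the hull of $X$ has at most $16n$ vertices and is
the hull of $X\cap F$. In particular, the component of $x\in X$ depends only on the
points of $X$ within distance $16n$ of $x$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is finite. Begin with its points, viewed as disjoint
subtrees. As long as two subtrees are at distance at most $8$, merge a closest pair by
adding the path between them. This adds at most $7$ vertices, and the path meets no
third subtree. The final subtrees are the components of the hull. So a component $F$
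containing $k$ points of $X$ is the hull of these points, and $|F|\le 8k$.

Some closed walk of length less than $2|F|$ visits all of $F$. Hence
$|F\cap X_j|\le 1+2|F|/2^{j+5}$, and $k\le n+|F|/16$. It follows that $|F|\le16n$.
In general, the hull of $X$ is the directed union of the hulls of its finite subsets,
and the claims follow from the uniform bound.
\end{proof}

\section{The centre inside one tile}\label{sec:wild}

This Section contains the proof of part \ref{it:wild}. Given isometries
$g_1,\dots,g_m$ and a compact set $P$, we put
\[
Y(P)=\inter D\setminus\bigcup_{i}g_iP,\qquad\qquad \Omega(P)=\bigcap_i g_i^{-1}Y(P).
\]
Thus $Y(P)$ is the part of the ball not yet covered, and $\Omega(P)$ consists of the
points that can still be added to $P$. Both sets are open. A point of $\partial P$ is
\emph{exposed} if near it $\partial P$ is a smooth hypersurface with one side in $P$ and
the other in $\Omega(P)$.

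\subsection{The isometries}

\begin{lemma}\label{lem:start}
There are orientation-preserving isometries $g_1,\dots,g_m$ that freely generate a
free group $\Gamma$, and a closed round ball $P_0$, such that:
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{it:s1} the sets $g_iP_0$ are disjoint, lie in $\inter D$, and
$0\in\inter g_mP_0$;
\item\label{it:s2} $\Omega(P_0)$ is connected and all points of $\partial P_0$ are exposed;
\item\label{it:s3} if $y\in Y(P_0)$, then $g_i^{-1}y\in\Omega(P_0)$ for at least five
indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p$ with $|p|=1/2$. Every $y\in D$ can be rotated about $0$ to a point within
distance $1/2$ of $p$. By compactness, and allowing repetitions, there are
$g_1,\dots,g_{m-1}\in\SO(d)$ such that
\begin{equation}\label{eq:six}
\text{every $y\in D$ satisfies $|g_i^{-1}y-p|<1$ for at least six indices $i<m$.}
\end{equation}
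This survives small perturbations of $p$ and of the $g_i$. Let $g_m(x)=R(x-p)$ with
$R\in\SO(d)$, and let $P_0$ be the closed ball with centre $p$ and small radius
$\varepsilon$.

The set $\Omega(P_0)$ is obtained from the lens $\{|x|<1,\ |x-p|<1\}$ by removing the
balls $g_j^{-1}g_lP_0$. Their centres are the points $M_{jl}\,p$, where for $j,l<m$
\[
M_{jl}=g_j^{-1}g_l,\qquad M_{jm}=0,\qquad M_{ml}=1+R^{-1}g_l,\qquad M_{mm}=1.
\]
For $i<m$, let $\mathcal M_i$ consist of the matrices $g_i$, $g_ig_j^{-1}g_l$ and
$g_i+g_iR^{-1}g_l$, where $j,l<m$ and $j\ne i$. Regard them as analytic functions of
$(g_1,\dots,g_{m-1},R)\in\SO(d)^m$. Averaging over $R$ turns each element of
$\mathcal M_i$ into a word whose reduced form begins with $g_i$. Since $\SO(d)$ contains
free groups of every finite rank, different reduced words define different functions.
So we may perturb the rotations to make $g_1,\dots,g_{m-1},R$ free generators and the
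sets $\mathcal M_i$ pairwise disjoint. Then $g_1,\dots,g_m$ are free generators too.

Now perturb $p$ so that the sets $\mathcal M_i\,p$ are pairwise disjoint and no point
$M_{jl}\,p$ lies on the boundary of the lens. For small $\varepsilon$ we get
\ref{it:s1}. Moreover, any two removed balls are equal or disjoint, none meets the
boundary of the lens, and $P_0$ is one of them. This gives \ref{it:s2}.

Let $y\in Y(P_0)$, and let $i$ be as in \eqref{eq:six}, so that $g_i^{-1}y$ is in the lens.
Suppose that $g_i^{-1}y\in g_j^{-1}g_lP_0$. Then $j\ne i$. The case $j<l=m$ is also
impossible, as it gives $|y|\le\varepsilon$, that is, $y\in g_mP_0$. Hence $y$ is within
$\varepsilon$ of $\mathcal M_i\,p$. For small $\varepsilon$ this happens for at most one
index $i$, and \ref{it:s3} follows.
\end{proof}

\subsection{Configurations}
We keep these isometries from now on, and write $|\gamma|$ for the word length of
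$\gamma\in\Gamma$. Take two copies of $\R^d$, whose points we call \emph{sites} and
\emph{targets}. Join each site $x$ to the targets $g_1x,\dots,g_mx$. We view $P$ and
$\Omega(P)$ as sets of sites, and $Y(P)$ as a set of targets.

A statement about \emph{typical} points is one that holds on a comeagre
$\Gamma$-invariant set. A typical point has trivial stabilizer, and its orbit avoids any
given nowhere dense set. On the typical points the graph is an $m$-regular forest. A
vertex at distance $\ell$ from $x$ is $\gamma x$ for a unique $\gamma\in\Gamma$, and
$|\gamma|=\ell$.

\begin{definition}
A \emph{configuration of level $n$} consists of compact semialgebraic sets of sites
$P\supset P_0$ and $X_1,\dots,X_n$ with the following properties.
\begin{enumerate}[leftmargin=*,label=\rm(C\arabic*)]
\item\label{C1} The sets $g_iP$ lie in $D$ and have pairwise disjoint interiors.
\item\label{C2} Every component of $P$ is a cell with an exposed point.
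\item\label{C3} $\Omega(P)$ is connected.
\item\label{C4} $X_j\cap\gamma X_j=\emptyset$ whenever $0<|\gamma|\le2^{j+5}$.
\item\label{C5} Let $W$ be the hull of $X_1\cup\dots\cup X_n$ in the forest of typical
points. No target in $W$ belongs to $Y(P)$, and every typical site in
$P\setminus P_0$ is within distance $1$ of $W$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:start}, $P_0$ is a configuration of level $0$. The purpose of
\ref{C5} is the next bound, which does not deteriorate with the level.

\begin{lemma}\label{lem:four}
In a configuration, every typical $y\in Y(P)$ has at least four neighbours in
$\Omega(P)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:start}, $y$ has two neighbours
$x_1,x_2\in\Omega(P_0)\setminus\Omega(P)$. Each $x_k$ has a neighbour
$y_k\in Y(P_0)\setminus Y(P)$, and $y_k$ has a neighbour $x_k'\in P\setminus P_0$. Here
$y_k\neq y$ and $x_k'\ne x_k$, because $y\in Y(P)$. Choose $w_k\in W$ within distance $1$
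of $x_k'$. The path from $w_1$ to $w_2$ passes through $y$ and has length at most $8$.
So $y\in W$, contrary to \ref{C5}.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $(P,X_1,\dots,X_{n-1})$ be a configuration, and let $Q$ be the component of $P$
containing $P_0$. Suppose we are given either a non-empty open set
$O\subset\Omega(P)$, or another component $Q'$ of $P$. Then there is a configuration
$(P',X_1,\dots,X_n)$ with $P'\supset P$, in which the component of $P_0$ has an interior
point in $O$, respectively contains $Q'$.
\end{prop}

\begin{proof}
\emph{Step 1: the tube.} Put $r=16n+4$, so that $2r\le 2^{n+5}$, and
\[
H=\bigcup_{|\gamma|\le r}\gamma^{-1}\big(\partial D\cup\partial P\cup\partial X_1\cup
\dots\cup\partial X_{n-1}\big).
\]
By \ref{C2} and \ref{C3}, there is a polygonal path that starts in $\inter Q$, leaves $Q$
transversally at an exposed point, and then runs in $\Omega(P)$. In the first case it
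ends in $O$. In the second it enters $Q'$ transversally at an exposed point and ends in
$\inter Q'$. These properties persist under small perturbations.

Apply Lemma \ref{lem:tube} with $S=\{\gamma:0<|\gamma|\le2^{n+5}\}$. The sets
$\gamma N^+$, $|\gamma|\le r$, are then pairwise disjoint. We take $\delta$ so small that
each component of $P$ has an exposed point outside all of them. For $|\gamma|\le r$,
whether $\gamma x$ belongs to $D$, to $P$ or to $X_j$ ($j<n$) does not depend on the point
$x\in Z_t^+$.

Call $Z_t$ \emph{active} if $Z_t^+\subset\Omega(P)$. The active cells are consecutive. Let
$X_n$ be their union. It is a cell satisfying \ref{C4}, and it meets $P$ exactly in one
end disc on $\partial Q$ and, in the second case, one end disc on $\partial Q'$. Let $W'$ be
the hull of $X_1\cup\dots\cup X_n$.

\smallbreak
\emph{Step 2: the forced pieces.} We define finite sets $A_t\subset\Gamma$ by increasing
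$t$. If $Z_t$ is not active, then $A_t=\emptyset$. Otherwise pick a typical site
$x\in Z_t$, root its tree at $x$, and let $F$ be the component of $x$ in $W'$. By Lemma
\ref{lem:hull}, $|F|\le16n$. Call a site $\gamma x$ with $|\gamma|\le16n$ \emph{forbidden} if
\[
\gamma\in A_{t-1},\qquad\text{or}\qquad\gamma Z_{t-1}\subset P,\qquad\text{or}\qquad
\gamma Z_{t+1}\subset P,
\]
the last condition being omitted if $t=s$.

Select the site $x$. Then go through the targets $y\in F\cap Y(P)$ by increasing distance
from $x$. If the parent of $y$ has not been selected, select one child of $y$ that lies in
$\Omega(P)$ and is not forbidden. Write $A_tx$ for the set of selected sites. By
construction:
\begin{equation}\label{eq:select}
\begin{minipage}{0.86\textwidth}
the sites in $A_tx$ lie in $\Omega(P)$ and within distance $1$ of $F$, no two have a
common neighbour, and every target in $F\cap Y(P)$ is adjacent to one of them.
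\end{minipage}
\end{equation}
The elements of $A_t$ have length at most $16n$. By the choice of $H$ and Lemma
\ref{lem:hull}, \eqref{eq:select} holds with the same $A_t$ for every typical
$x\in Z_t$ and its component $F$.

We must check that the required child exists. At most one neighbour of $y$ is forbidden
for one of the first two reasons. This follows from \ref{C1} and, if $Z_{t-1}$ is active,
from \eqref{eq:select} for $t-1$. By \ref{C1}, at most one is forbidden for the third
reason. One more neighbour is the parent. So Lemma \ref{lem:four} leaves a choice. Now set
\[
P'=P\cup\bigcup_t\ \bigcup_{\gamma\in A_t}\gamma Z_t.
\]

\emph{Step 3: \ref{C1} and \ref{C5}.} The typical sites of $P'\setminus P$ lie in
$\Omega(P)$. Two of them that come from the same $x\in X_n$ have no common neighbour, by
\eqref{eq:select}. Neither do two that come from different points of $X_n$, as the sets
$\gamma N^+$, $|\gamma|\le r$, are disjoint. Since typical points are dense in $P'$,
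\ref{C1} follows.

By Lemma \ref{lem:hull}, a component of $W'$ that misses $X_n$ lies in the old hull. The
other components are dealt with by \eqref{eq:select}. This gives \ref{C5}.

\smallbreak
\emph{Step 4: \ref{C2}.} Let $1\ne\gamma\in A_t$. The first prohibition shows that
$\gamma\notin A_{t-1}\cup A_{t+1}$. So $\gamma Z_t$ is disjoint from all other new cells.
It is also disjoint from $P$. Indeed, $P\cap\gamma N$ is a union of cells $\gamma Z_u$,
and none of $\gamma Z_{t-1}$, $\gamma Z_t$, $\gamma Z_{t+1}$ occurs in it. Hence
$\gamma Z_t$ is a component of $P'$.

The new cells with $\gamma=1$ form $X_n$. So the component of $P_0$ in $P'$ is $Q\cup X_n$,
respectively $Q\cup X_n\cup Q'$. It is a cell by \S\ref{subsec:facts}, and it has the
property required in the statement. The remaining components of $P$ are unchanged.

Let $\mathcal N$ be the union of the sets $\gamma N$ with $|\gamma|\le16n+2$. We obtain
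$\Omega(P')$ from $\Omega(P)$ by removing some cells $\gamma Z_t\subset\mathcal N$. Thus
\begin{equation}\label{eq:between}
\Omega(P)\setminus\mathcal N\subset\Omega(P')\subset\Omega(P).
\end{equation}
So the exposed points reserved in Step 1 stay exposed. If $\gamma\in A_t$, then
$\gamma(Z_t^+\setminus N)\subset\Omega(P')$, and hence $\gamma Z_t$ has exposed points on
$\gamma\,\partial N$.

\smallbreak
\emph{Step 5: \ref{C3}.} As $d\ge3$, the set $\Omega(P)$ remains connected after the arcs
$\gamma\alpha$, $|\gamma|\le16n+2$, are removed. For such $\gamma$, the set
$\Omega(P)\cap\gamma N^+$ consists of some of the $\gamma Z_t^+$ and of the open discs that
separate two of these. So Lemma \ref{lem:tube} \ref{it:push}, applied in each
$\gamma N^+$, shows that $\Omega(P)\setminus\mathcal N$ is connected.

If $\Omega(P')$ meets $\gamma(Z_t\setminus H)$, then it contains the connected set
$\gamma Z_t^+$, which meets $\Omega(P)\setminus\mathcal N$. Therefore every component of
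the open set $\Omega(P')$ meets $\Omega(P)\setminus\mathcal N$. By \eqref{eq:between},
$\Omega(P')$ is connected.
\end{proof}

\subsection{Proof of part \ref{it:wild}}
Starting from $P_0$, we construct configurations with $P_0\subset P_1\subset\cdots$. Let
$Q_k$ be the component of $P_0$ in $P_k$. There are three kinds of tasks. In describing
them, $P$ is the current set and $O$ ranges over the open balls with rational centre and
radius.

\begin{enumerate}[leftmargin=*,label=\rm(T\arabic*)]
\item\label{T1} \emph{Join a component created earlier to the component of $P_0$}, if
this has not yet happened. This is the second case of Proposition \ref{prop:step}.

\item\label{T2} \emph{If $O\subset D$, make $O$ meet the interior of some $g_iP$.} If it
does not yet, then $O\subset Y(P)$. By Lemma \ref{lem:four}, some set
$g_i^{-1}O\cap\Omega(P)$ is non-empty, and we apply Proposition \ref{prop:step} to it.

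\item\label{T3} \emph{If $O\not\subset P$, make a non-empty open subset of $O$ disjoint
from all $\inter P_k$.} Take a typical $x\in O\setminus P$. If $x\notin\Omega(P)$, then some
$g_ix$ lies outside $D$ or in $\inter g_jP$ with $j\ne i$. By \ref{C1}, a neighbourhood of
$x$ is as required. If $x\in\Omega(P)$, then Lemma \ref{lem:four} for $y=g_1x$ gives
$j\ne1$ with $g_j^{-1}g_1O\cap\Omega(P)\neq\emptyset$. Apply Proposition
\ref{prop:step} to this set. By \ref{C1}, $O\cap g_1^{-1}g_j(\inter P')$ is as required.
\end{enumerate}

Each step creates finitely many components, so we can arrange to carry out every task
at some time. By \ref{T1},
\[
U:=\bigcup_k\inter Q_k=\bigcup_k\inter P_k .
\]
Each $Q_k$ is a cell, so $U$ is homeomorphic to $\R^d$ by \S\ref{subsec:facts}. Let $T$ be
the closure of $U$. If a rational ball $O$ lies in $T$, then it lay in $P$ when \ref{T3} was
carried out for it, and so $O\subset U$. Hence $\inter T=U$.

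By \ref{C1}, the sets $g_iU$ are pairwise disjoint and lie in $D$. By \ref{T2}, their union
is dense in $D$. Thus $g_1T,\dots,g_mT$ is a monohedral tiling of $D$, and
$0\in g_m(\inter P_0)\subset\inter g_mT$. \qed

\section{Semialgebraic tiles}\label{sec:tame}

We turn to part \ref{it:tame}. It is convenient to tile a ball of large radius $\rho$ in
the $d$-dimensional space $E=\{x\in\R^{d+1}:\sum x_i=0\}$. Let $\Lambda=E\cap\Z^{d+1}$ be
the root lattice of type $A_d$, with roots $\Phi=\{e_i-e_j:i\ne j\}$. The affine Weyl
group $G=\Lambda\rtimes S_{d+1}$ is generated by the reflections in the hyperplanes
$x_i-x_j=k$, $k\in\Z$, which we call \emph{mirrors}. It acts simply transitively on the
\emph{alcoves}, the components of the complement of the mirrors \cite{Bou}.

Two lattice points are \emph{adjacent} if their difference is a root. Two different roots
$e_i-e_j$ and $e_k-e_l$ are adjacent exactly when $i=k$ or $j=l$. In particular, the
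neighbours of a lattice point span a connected graph. For $x\in E$ on no mirror, let
$\Lambda(x)$ be the graph induced on $\{\lambda\in\Lambda:|\lambda-x|<\rho\}$. We write
$N(I)$ for the set of vertices of $\Lambda(x)$ that have a neighbour in $I$.

\subsection{Lattice points in a large ball}

\begin{lemma}\label{lem:expand}
If $\rho$ is large enough in terms of $d$, then for every $x$ on no mirror:
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{it:2conn} $\Lambda(x)$ is connected and has no cut vertex;
\item\label{it:indep} $|N(I)|\ge|I|+2$ for every non-empty independent set
$I\subset\Lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex $\lambda$ \emph{inner} if $|\lambda-x|<\rho-2$, and \emph{outer} otherwise. An
inner vertex has all its $d(d+1)$ neighbours in $\Lambda(x)$. Put $u=\lambda-x$. The
neighbour $\lambda-e_i+e_j$ is closer to $x$ than $\lambda$ exactly when $u_i-u_j>1$. If
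$\lambda$ is outer and $\rho$ is large, then the ordered coordinates of $u$ have a gap larger
than $1$. So $\lambda$ has at least $d$ closer neighbours.

\ref{it:2conn} A vertex with no closer neighbour satisfies $|u_i-u_j|<1$ for all $i,j$. The
difference of two such vertices has integer coordinates with sum $0$ that differ by at
most $1$, so it vanishes. Hence all descending paths lead to one vertex, and $\Lambda(x)$
is connected. From any other starting point, such a path can be chosen to avoid a given
outer vertex. An inner vertex is not a cut vertex either, since its neighbours span a
connected graph.

\ref{it:indep} Let each $\lambda\in I$ distribute a unit mass among its neighbours. An inner
vertex does so uniformly. An outer vertex gives $\lambda-e_i+e_j$ a share proportional to
$(u_i-u_j-1)_+$.

Fix $\mu\in N(I)$, put $v=\mu-x$, and let $J$ be the set of pairs $(i,j)$, $i\neq j$, with
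$\mu+e_i-e_j\in I$. As $I$ is independent, the pairs in $J$ have distinct first entries and
distinct second entries. So $|J|\le d+1$, and $\mu$ receives at most $1/d\le1/3$ from inner
vertices. From an outer vertex $\mu+e_i-e_j$ it receives
\[
\frac{(v_i-v_j)_+}{\sum_{k,l}(v_k-v_l)_+}+O(1/\rho),
\]
with a constant that depends only on $d$. For $t\in\R$, let $a_t$ be the number of
coordinates of $v$ larger than $t$, and $b_t=d+1-a_t$. Since $\max(a_t,b_t)\ge2$,
\[
\sum_{(i,j)\in J}(v_i-v_j)_+\le\int\min(a_t,b_t)\,dt\le\frac12\int a_tb_t\,dt
=\frac12\sum_{k,l}(v_k-v_l)_+ .
\]
Thus, for large $\rho$, the vertex $\mu$ receives at most $0.52$ from outer vertices, and
less than $6/7$ in all.

If $|I|\ge6$, then $|N(I)|>7|I|/6\ge|I|+1$. If $|I|\le5$ and $I$ has an inner vertex, then
$|N(I)|\ge12$. If all vertices of $I$ are outer and $|I|\ge2$, then
$|N(I)|\ge|I|/0.52>|I|+1$. Finally, a single outer vertex has at least $d\ge3$ neighbours.
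\end{proof}

We fix such a $\rho$. A \emph{shuffle} of $\Lambda(x)$ is a permutation that sends each
vertex to one of its neighbours.

\begin{lemma}\label{lem:shuffle}
One directed edge of $\Lambda(x)$, or two directed edges with different tails and different
heads, can always be extended to a shuffle.
\end{lemma}

\begin{proof}
Adding the reverse edge reduces the first case to the second. By Hall's marriage theorem,
it is enough to show that $|N(X)|\ge|X|+2$ whenever $1\le|X|\le|\Lambda(x)|-2$. Let $I$ be
the set of vertices of $X$ with no neighbour in $X$. Then
$|N(X)|-|X|=|N(X)\setminus X|-|I|$. If $I\neq\emptyset$, then $N(X)\setminus X\supset N(I)$
and Lemma \ref{lem:expand} \ref{it:indep} applies. If $I=\emptyset$, then
$|N(X)\setminus X|\ge2$ by Lemma \ref{lem:expand} \ref{it:2conn}.
\end{proof}

\subsection{An equivariant choice of shuffles}
By a \emph{wall} we mean a mirror or a sphere of radius $\rho$ centred at a lattice point.
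The walls form a locally finite $G$-invariant family. The components of their complement
are the \emph{chambers}. On a chamber $\sigma$ the graph $\Lambda(x)$ is constant, and we
denote it by $\Lambda(\sigma)$. Two chambers are \emph{contiguous} if they lie on the two
sides of a wall near a point that is on no other wall. Two disjoint open sets \emph{abut}
if some small open ball is cut by a smooth hypersurface into two parts, one in each set.

\begin{prop}\label{prop:field}
For each chamber $\sigma$ there are disjoint, non-empty, connected, open semialgebraic sets
$U(\sigma,\pi)\subset\sigma$, indexed by the shuffles $\pi$ of $\Lambda(\sigma)$ and with
union dense in $\sigma$, such that:
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{it:equiv} $\gamma\,U(\sigma,\pi)=U(\gamma\sigma,\gamma\pi^{\det\gamma}\gamma^{-1})$
for all $\gamma\in G$;
\item\label{it:inside} any two of the sets in the same chamber abut;
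\item\label{it:across} if $\sigma,\sigma'$ are contiguous and $\lambda,\mu$ are adjacent
vertices of both their graphs, then $U(\sigma,\pi)$ and $U(\sigma',\pi')$ abut for some
$\pi,\pi'$ with $\pi(\lambda)=\pi'(\lambda)=\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We define the sets for the finitely many chambers in one alcove $\Delta$, and extend the
definition by \ref{it:equiv}. First we choose finitely many very small balls with disjoint
closures, and label parts of them by shuffles.

\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item For each $\sigma\subset\Delta$ and each pair of shuffles $\pi,\pi'$ of
$\Lambda(\sigma)$, take a ball in $\sigma$ and label its two halves $\pi$ and $\pi'$.

\item For each choice of $\sigma,\sigma'\subset\Delta$ and $\lambda,\mu$ as in
\ref{it:across}, take a ball centred on the wall between $\sigma$ and $\sigma'$. Label its
two parts by shuffles that send $\lambda$ to $\mu$. These exist by Lemma \ref{lem:shuffle}.

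\item Suppose that $\sigma\subset\Delta$ is contiguous to $s\sigma$ across the mirror of a
reflection $s$. Then $\Lambda(\sigma)=\Lambda(s\sigma)$ is $s$-invariant. For each directed
edge $(\lambda,\mu)$, the edge $(s\mu,s\lambda)$ either equals it or differs from it in both
tail and head. By Lemma \ref{lem:shuffle}, some shuffle $\pi$ satisfies $\pi(\lambda)=\mu$
and $\pi(s\mu)=s\lambda$. Then $s\pi^{-1}s$ also sends $\lambda$ to $\mu$. Take a ball
centred on the mirror between $\sigma$ and $s\sigma$, and give the label $\pi$ to its half
in $\sigma$.
\end{itemize}

In each chamber $\sigma\subset\Delta$, connect the parts that have the same label by
polygonal arcs. As $d\ge3$, the arcs can be taken disjoint from each other and from the
other parts. Thickening them gives disjoint connected open semialgebraic sets, one for each
label.

Triangulate the closure of $\sigma$ compatibly with these sets and with $\sigma$. Any two
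$d$-simplices in $\sigma$ are linked by a chain of simplices that share $(d-1)$-faces lying
in $\sigma$. So we can label the remaining $d$-simplices one at a time, each with the label
of a neighbour across such a face. Let $U(\sigma,\pi)$ be the interior of the closure in
$\sigma$ of the simplices labelled $\pi$. These sets are connected, and the small balls
give \ref{it:inside} and \ref{it:across}.
\end{proof}

\subsection{Proof of part \ref{it:tame}}
For $\beta\in\Phi$, let $V_\beta$ be the union of the sets $U(\sigma,\pi)$ with
$0\in\Lambda(\sigma)$ and $\pi(0)=\beta$. The $V_\beta$ are disjoint open semialgebraic sets
whose union is dense in the ball $\{|x|\le\rho\}$. Define
\[
T_\beta^-=\overline{V_\beta\cap\{\langle x,\beta\rangle<1\}},\qquad\qquad
T_\beta^+=\overline{V_\beta\cap\{\langle x,\beta\rangle>1\}}.
\]
These $2d(d+1)$ sets cover the ball and have pairwise disjoint interiors.

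They are congruent. Indeed, the even permutations act transitively on $\Phi$ because
$d\ge3$, and such a permutation $w$ maps $T^\pm_\beta$ to $T^\pm_{w\beta}$ by Proposition
\ref{prop:field} \ref{it:equiv}. Next, let $s\in G$ be the reflection in the mirror
$\langle x,\beta\rangle=1$, which exchanges $0$ and $\beta$. If $\pi(0)=\beta$, then
\[
s\pi^{-1}s(0)=s\pi^{-1}(\beta)=s(0)=\beta .
\]
Hence $sV_\beta=V_\beta$ and $sT_\beta^-=T_\beta^+$. No $T_\beta^+$ contains the centre. So
one of the $T_\beta^-$ does, and then all of them do.

It remains to prove that $\inter T_\beta^-$ is connected. Consider the convex open set
\[
L=\{x:\ |x|<\rho,\ |x-\beta|<\rho,\ \langle x,\beta\rangle<1\}.
\]
The tile $T_\beta^-$ is the closure of the union of the sets $U(\sigma,\pi)$ with
$\sigma\subset L$ and $\pi(0)=\beta$. Any two chambers in $L$ are linked by a chain of
contiguous chambers in $L$, and $0$ and $\beta$ are vertices of all their graphs. By
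Proposition \ref{prop:field} \ref{it:inside} and \ref{it:across}, any two of these sets
$U(\sigma,\pi)$ are linked by a chain of abutting ones. Together with the small balls in
which they abut, they form a connected open dense subset of $T_\beta^-$. Hence
$\inter T_\beta^-$ is connected. \qed

\end{document}
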